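\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sy}{\mathbb S}
\newcommand{\En}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\M}{\mathcal M}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\textbf{Sharp Error Estimates for Linear Elasticity Systems\\ on Randomly Perforated Domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

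\begin{document}
\maketitle

\begin{abstract}
We prove quantitative homogenization for linear elasticity in a randomly perforated body. The holes may overlap, form clusters of unbounded size and leave arbitrarily thin ligaments, and no regularity is imposed on them. Besides a finite range of dependence, we assume only that a Korn inequality holds in a unit cube with probability close to one. For $d\ge3$ we obtain the sharp rates: $O(\ep)$ in $L^2$ for the displacement of the load-bearing skeleton, and $O(\ep^{1/2})$ for the two-scale expansion of the strain in the whole material. For $d=2$ an arbitrarily small power of $\ep$ is lost. We also prove a large-scale Lipschitz estimate. The results apply to Poisson holes whenever the holes do not percolate, and to Poisson grains at every supercritical intensity.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Hypotheses and Main Results}

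Let $d\ge2$, let $\omega\subset\R^d$ be the random open set occupied by an elastic material, and let $\Omega$ be a bounded domain. Put $\Omega_\ep=\Omega\cap\ep\omega$ and write $e(u)$ for the symmetric part of $\nabla u$. We study
\begin{equation}\label{pde}
\left\{\begin{aligned}
-\nabla\cdot A(x/\ep)e(u_\ep)&=F_\ep&&\text{in }\Omega_\ep,\\
A(x/\ep)e(u_\ep)\,n&=0&&\text{on }\Omega\cap\partial(\ep\omega),\\
u_\ep&=g&&\text{on }\partial\Omega\cap\ep\omega .
\end{aligned}\right.
\end{equation}
L. Wang, Q. Xu and P. Zhao \cite{WXZ} sought the sharp rate for this problem when the holes are periodic, Lipschitz and uniformly separated. Holes placed at random have none of these properties. We work under the following hypotheses, in which $Q_z=z+[-\frac12,\frac12]^d$, $kQ_z$ is the concentric cube of side $k$, and $\Sy$ is the space of symmetric matrices.

\begin{enumerate}
\item[(H1).] \textbf{The structure of the medium.}
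\begin{enumerate}
\item There are independent, identically distributed labels $(X_z)_{z\in\Z^d}$ such that the restriction of $(\omega,A)$ to $Q_z$, translated by $-z$, is a fixed measurable function of $(X_{z+y})_{|y|_\infty\le1}$.
\item $A(x)$ is a symmetric operator on $\Sy$ with $\mu\le A(x)\le1$, where $\mu>0$.
\end{enumerate}
\item[(H2).] \textbf{The geometry of $\omega$.} Given $K\geq1$, call $z\in\Z^d$ \emph{good} if $|\omega\cap Q_z|\ge1/K$ and
\begin{equation}\label{good}
\inf_{\rho\text{ rigid}}\int_{\omega\cap3Q_z}|u-\rho|^2\le K\int_{\omega\cap5Q_z}|e(u)|^2\qquad\text{for all }u\in C^\infty(\R^d;\R^d),
\end{equation}
and \emph{bad} otherwise. For some $K$ we have $\PP[0\text{ is bad}]\le p_0$. The number $p_0>0$ depends only on $d$ and is fixed in \eqref{peierls}.
\end{enumerate}

Here a rigid motion is a map $\rho(x)=c+Sx$ with $S$ antisymmetric. Nothing is assumed about $\omega$ in the bad cubes. The good sites have a unique infinite cluster $\G$, and we call
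\[
\omega_\star=\omega\cap\bigcup_{z\in\G}Q_z
\]
the \emph{skeleton}. Outside the skeleton, pieces of material may be detached or hang on very thin ligaments, so a body force has to act through the skeleton. In Section \ref{sec:ext} we glue together the rigid motions that best fit a displacement $w$ in the cubes of the skeleton. This gives a smooth field $Pw$, with rescaled version $P_\ep w$. The load $F_\ep$ is defined by its work $\int_\Omega F\cdot P_\ep w$. The case $F=0$ is the usual problem with prescribed boundary displacement.

Extend $g$ to $\Omega$ and let $V_\ep$ be the completion of $H^1_0(\Omega)$ for the seminorm $\|e(\cdot)\|_{L^2(\Omega_\ep)}$. The weak solution of \eqref{pde} is the unique $u_\ep\in g+V_\ep$ with
\[
\int_{\Omega_\ep}A(x/\ep)e(u_\ep):e(w)=\int_\Omega F\cdot P_\ep w\qquad\text{for all }w\in H^1_0(\Omega).
\]
Its strain is defined on all of $\Omega_\ep$. By Lemmas \ref{lem:P} and \ref{lem:korn}, its displacement is defined on $\Omega\cap\ep\omega_\star$.

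The effective tensor is given by
\begin{equation}\label{Ahat}
\widehat A\xi:\xi=\inf_\varphi\E\int_{\omega\cap Q_0}A(\xi+e(\varphi)):(\xi+e(\varphi)),\qquad\xi\in\Sy,
\end{equation}
where $\varphi$ runs over the stationary fields with $\E\|\varphi\|^2_{H^1(Q_0)}<\infty$. Along a minimizing sequence, $\xi+e(\varphi)$ converges in mean square on $\omega$ to a stationary strain $\Psi\xi$. The effective problem is
\begin{equation}\label{pde0}
-\nabla\cdot\widehat Ae(u_0)=F\ \text{ in }\Omega,\qquad u_0=g\ \text{ on }\partial\Omega .
\end{equation}
Throughout the paper, $\tau=0$ if $d\ge3$, and $\tau$ is an arbitrarily small positive number if $d=2$.

\begin{theorem}[sharp error estimates]\label{thm:rate}
Assume \emph{(H1)} and \emph{(H2)}. Then $\widehat A\ge c(d,\mu,K)>0$. Let $\Omega$ be a bounded $C^{1,1}$ domain and $0<\ep\le1$. There is a random variable $\X_\ep$ such that, almost surely, for all $F\in L^2(\Omega)$ and $g\in H^{3/2}(\partial\Omega)$,
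\begin{align}
\|u_\ep-u_0\|_{L^2(\Omega\cap\ep\omega_\star)}&\le\X_\ep\,\ep^{1-\tau}\big\{\|F\|_{L^2(\Omega)}+\|g\|_{H^{3/2}(\partial\Omega)}\big\},\label{rate1}\\
\|e(u_\ep)-\Psi(\cdot/\ep)M_\ep e(u_0)\|_{L^2(\Omega_\ep)}&\le\X_\ep\,\ep^{\frac12-\tau}\big\{\|F\|_{L^2(\Omega)}+\|g\|_{H^{3/2}(\partial\Omega)}\big\}.\label{rate2}
\end{align}
Here $M_\ep f$ is the average of $1_\Omega f$ over each cube $\ep Q_z$. For every $p<\infty$, $\E\X_\ep^p$ is bounded by a constant that depends only on $p,d,\mu,K,\tau$ and $\Omega$.
\end{theorem}

\begin{theorem}[Lipschitz estimates at large scales]\label{thm:lip}
Assume \emph{(H1)} and \emph{(H2)}. There are $C=C(d,\mu,K)$ and a random radius $r_\sharp$, with finite moments of all orders, for which the following holds. If $u\in H^1(B_R)$ and $\int_\omega Ae(u):e(\varphi)=0$ for all $\varphi\in C^\infty_c(B_R)$, then
\begin{equation}\label{lip}
\frac1{r^d}\int_{\omega\cap B_r}|e(u)|^2\le\frac C{R^d}\int_{\omega\cap B_R}|e(u)|^2\qquad\text{for }r_\sharp<r\le R .
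\end{equation}
\end{theorem}

The hypotheses hold for the two standard random models of a porous solid. Let $Z$ be the union of the open unit balls centred at the points of a Poisson process of intensity $\lambda$. Let $\lambda_c$ be the percolation threshold of $Z$.

\begin{theorem}[Poisson holes and Poisson grains]\label{thm:poisson}
Suppose that either
\begin{enumerate}
\item[(a)] $\omega=\R^d\setminus\overline Z$ and $\lambda<\lambda_c$, or
\item[(b)] $\omega=Z$ and $\lambda>\lambda_c$.
\end{enumerate}
Let $\omega^N$ be $\omega$ without its components of diameter at most $N/4$. For all large $N$, the set $N^{-1}\omega^N$, with any constant tensor $\mu\le A\le1$, satisfies \emph{(H1)} and \emph{(H2)}. Moreover, $\PP[0\notin\G]$ can be made arbitrarily small by the choice of $N$ and $K$.
\end{theorem}

The deleted components are islands at a positive distance from the rest of the material, so they do not affect the solution elsewhere. Case (b) is the whole supercritical phase of the material in every dimension. So is case (a) in the plane.

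\begin{remark}\upshape
For $d\ge3$ the powers in Theorem \ref{thm:rate} cannot be improved. Periodic perforations satisfy the hypotheses, and for them the corrector and the boundary layer are in general of exactly these sizes. The skeleton cannot be replaced by $\omega$ in \eqref{rate1}, because a bad cube may contain an island whose displacement is undetermined.

Two points remain open. For $d=2$ we do not reach the expected rate $\ep\ln^{1/2}(1/\ep)$. In case (a) with $d\geq3$, we do not verify (H2) at the intensities where the holes and the material both percolate.
\end{remark}

\subsection{Relation to Previous Works}

\textbf{Periodic perforations.} Oleinik, Shamaev and Yosifian \cite{OSY} constructed uniform extension operators and proved an $O(\ep^{1/2})$ estimate in $H^1$. Russell \cite{Ru} removed the smoothness of $A$ and proved the periodic version of \eqref{lip}. Wang, Xu and Zhao \cite{WXZ} obtained almost sharp $L^p$ rates by combining duality with a weighted extension theorem. High-contrast versions are treated in \cite{Sh,FJ}. All these arguments use a Korn or Poincar\'e inequality with the same constant in every cell.

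\textbf{Random media.} Qualitative homogenization in randomly perforated domains is discussed in \cite{JKO}. Heida \cite{He} developed extension operators and qualitative results for irregular random geometries, including elasticity. The quantitative theory for uniformly elliptic coefficients is due to Gloria, Neukamm and Otto \cite{GO,GNO} and to Armstrong, Kuusi, Mourrat and Smart \cite{AS,AM,AKM}; see \cite{BFJR} for recent boundary estimates. Degenerate coefficients with an integrable inverse are studied in \cite{BFO,CGQ}, and separated rigid particles in \cite{DG}.

The closest results are those of Armstrong and Dario \cite{AD} and Dario \cite{Da}. They give large-scale regularity and optimal corrector bounds for the scalar equation on supercritical bond percolation clusters. There every open bond has a conductance bounded below, so the local Poincar\'e constants are controlled by the size of a box. In the continuum this fails: a ligament can be arbitrarily thin, and its bending stiffness degenerates faster than its conductance \cite{FHS}. Elasticity also has no maximum principle. To our knowledge, no rate of convergence and no large-scale Lipschitz estimate were known for elasticity in the models of Theorem \ref{thm:poisson}.

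\subsection{Outline of the Ingredients}

The principle is never to estimate a displacement outside the skeleton.
\begin{enumerate}
\item The operator $P$ replaces the extension operator of the periodic theory. It is a version for rigid motions of the coarsening in \cite{AD}. It satisfies a Korn inequality with a random Muckenhoupt weight, a device suggested by the weighted extension theorem of \cite{WXZ}.
\item Every cut-off function, and every amplitude in the two-scale expansion, is made constant on each connected region outside the cubes of $\G$. The product rule then creates terms only where \eqref{good} is available. This gives hole filling with a deterministic exponent.
\item We estimate fluctuations by resampling one label at a time, as in \cite{GO}. Resampling may create or destroy a ligament, so the usual formula for the variation is of no use. Instead we make the solutions rigid on a ball around the change, at a bounded cost in energy. Hole filling then closes the moment bounds, following the buckling arguments of \cite{GNO,FN,JO,DG,CGQ}.
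\item The rate \eqref{rate1} follows by the duality method of Griso \cite{Gr} and Suslina \cite{Su}. The estimate \eqref{lip} follows by the iteration of \cite{AL,GNO}.
\end{enumerate}

\subsection{Organization of the Paper}

Section \ref{sec:pre} describes the geometry and constructs $P$. Section \ref{sec:hole} contains the estimates for solutions, and Section \ref{sec:cor} those for the correctors. Theorems \ref{thm:rate} and \ref{thm:lip} are proved in Sections \ref{sec:rate} and \ref{sec:lip}. Theorem \ref{thm:poisson} is proved in the Appendix.

\subsection{Notation}

\begin{enumerate}
\item \emph{Soft voids.} For $0\le\eta\le1$ we set $A=I$ outside $\omega$ and
\[
m=1_\omega+\eta1_{\R^d\setminus\omega},\qquad a=mA,\qquad\En(u;U)=\int_Um|e(u)|^2 .
\]
A \emph{solution} satisfies $\nabla\cdot ae(u)=0$ weakly. From Section \ref{sec:hole} on we take $\eta>0$, and we let $\eta\to0$ at the end.
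\item \emph{Constants.} Constants $C$ never depend on $\eta$, $\ep$ or the radii involved. The letter $\kappa$ denotes exponents that depend only on $d$. Both may change from line to line.
\item \emph{Random quantities.} Stationarity refers to shifts in $\Z^d$, and $\|\cdot\|_p$ is the norm of $L^p(\PP)$. We write $\X$ for random variables with $\|\X\|_p\le C_p$ for all $p<\infty$. A \emph{weight} is a family $\W(z)\ge1$, $z\in\Z^d$, with $\sup_z\|\W(z)\|_p\le C_p$ for all $p<\infty$. It is regarded as a function constant on each $Q_z$.
\item \emph{Other notation.} $B_r=B(0,r)$, $\la x\ra=1+|x|$, and $\odot$ is the symmetrized tensor product. We fix a radial mollifier $\zeta\in C_c^\infty(B_1)$ and put $\zeta_r=r^{-d}\zeta(\cdot/r)$. Repeated indices are summed.
\end{enumerate}

\section{Preliminaries}\label{sec:pre}

\subsection{Defects}

Two sites are adjacent if $|z-y|_\infty=1$, and connectedness in $\Z^d$ refers to this relation. Whether $z$ is good depends on the labels within $\ell^\infty$-distance $3$ of $z$. At most $C_d^n$ connected sets of $n$ sites contain a given site, and each includes at least $13^{-d}n$ sites with independent status. We fix $p_0$ so small that
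\begin{equation}\label{peierls}
\PP[z\text{ belongs to a connected set of $n$ bad sites}]\le\big(C_dp_0^{13^{-d}}\big)^n\le e^{-2n}.
\end{equation}
The \emph{filling} of a cluster of bad sites is its union with the finite components of its complement. By \eqref{peierls}, almost surely all clusters are finite and each site lies in finitely many fillings. The maximal fillings are called \emph{defects}. Distinct defects are disjoint and not adjacent.

For a defect $H$, let $\partial H$ be the set of sites outside $H$ and adjacent to it. These sites are good. The set $\partial H$ is connected, because the exterior boundary of a finite connected set is connected \cite{Ti}. Any path can therefore be diverted around the defects, and the complement of the defects is the unique infinite cluster $\G$ of good sites.

Define the local length scale
\[
\ell(x)=\max\Big\{100d,\ \sup_{\mathcal C}\Big(100d\,\#\mathcal C-\tfrac1{100}\dist(x,\mathcal C)\Big)\Big\},\qquad B_x=B(x,\ell(x)),
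\]
where $\mathcal C$ runs over the connected sets of bad sites. The function $\ell$ is stationary and $\frac1{100}$-Lipschitz. If $x\in Q_z$, then $B_x\supset7Q_z$. If moreover $z\in H\cup\partial H$, then $B_x\supset5Q_y$ for all $y\in H\cup\partial H$. By Fubini's theorem,
\begin{equation}\label{fub}
\int_U\ell(x)^{-d}\|f\|^2_{L^2(B_x)}\,dx\le C\int_{\bigcup_{x\in U}B_x}|f|^2 .
\end{equation}

\begin{lemma}[minimal radius]\label{lem:rstar}
The function $\ell$ is bounded by a weight. For each $k$ there are a constant $C_k$ and a random $r_*\ge1$, with $\|r_*\|_p\le C_{k,p}$ for all $p$, such that $\fint_{B_R}\ell^k\le C_k$ for all $R\ge r_*$.
\end{lemma}

\begin{proof}
Let $E_n(z)$ be the event that a connected set of $n$ bad sites meets $B(z,10^5dn)$. It has probability at most $Ce^{-n}$ and depends on the labels within distance $Cn$ of $z$. On $Q_z$ we have $\ell^k\le C+C\sum_nn^k1_{E_n(z)}$, which gives the first claim.

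Split $\Z^d$ into $Cn^d$ classes on which the events $E_n(z)$ are independent. For $p\geq2$ the Marcinkiewicz--Zygmund inequality gives
\[
\Big\|\sum_{z\in B_R}\big(1_{E_n(z)}-\PP[E_n(z)]\big)\Big\|_p\le C_pn^dR^{d/2}e^{-n/p}.
\]
Summing over $n$ shows that $\fint_{B_R}\ell^k\le C+Y_R$ with $\|Y_R\|_p\le C_pR^{-d/2}$. Chebyshev's inequality and a union bound over dyadic $R$ finish the proof.
\end{proof}

Since $\ell$ is Lipschitz, $\sup_{B_{4R}}\ell^k\le CR^d$ for $R\ge r_*$. We fix $k=k(d)$ much larger than the finitely many exponents $\kappa$ that occur in this section and the next. After increasing $r_*$ by a constant, we have for these exponents
\begin{equation}\label{small}
\sup_{B_{4R}}\ell^\kappa\le R/100\qquad(R\ge r_*).
\end{equation}
We write $r_*(z)$ for the same radius centred at $z\in\Z^d$.

\subsection{Extension Theory}\label{sec:ext}

For good $z$, let $\rho_zu$ be the orthogonal projection of $u$ onto the rigid motions in $L^2(\omega\cap Q_z)$. Put $\hat z=z$ if $z\in\G$. If $z$ lies in a defect $H$, let $\hat z$ be the lexicographically first site of $\partial H$. Take a smooth partition of unity $\chi_z=\chi_0(\cdot-z)$, with $\chi_z$ supported in the interior of $2Q_z$, and define
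\[
Pu=\sum_z\chi_z\,\rho_{\hat z}u,\qquad P_\ep u=\big(P[u(\ep\,\cdot)]\big)(\cdot/\ep).
\]
The operator $P$ is linear, independent of $\eta$, and reproduces rigid motions. Functions in $H^1_0$ are always extended by zero.

\begin{lemma}[local extension property]\label{lem:P}
For $u\in H^1_{\rm loc}$ and $x\in Q_z$,
\begin{align}
|Pu(x)|+|\nabla Pu(x)|&\le C\ell(x)^\kappa\|u\|_{L^2(\omega_\star\cap B_x)},\label{P1}\\
|e(Pu)(x)|+1_{z\in\G}\|m^{1/2}(u-Pu)\|_{L^2(Q_z)}&\le C\ell(x)^\kappa\En(u;B_x)^{1/2}.\label{P2}
\end{align}
\end{lemma}

\begin{proof}
Let $y$ be good. An affine function is small only near a hyperplane, and $|\omega\cap Q_y|\ge1/K$. Hence $\|\rho\|_{L^2(5Q_y)}\le C\|\rho\|_{L^2(\omega\cap Q_y)}$ for rigid $\rho$. This gives \eqref{P1}. It also gives, for every rigid $\rho$,
\begin{equation}\label{proj}
\|\rho_yu-\rho\|_{L^2(5Q_y)}\le C\|u-\rho\|_{L^2(\omega\cap Q_y)}.
\end{equation}
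Use \eqref{proj} once with the rigid motion from \eqref{good}, and once with the rigid motion from the classical Korn inequality in $3Q_y$. Multiplying the second result by $\eta$, we get
\begin{equation}\label{locKorn}
\int_{3Q_y}m|u-\rho_yu|^2\le C\En(u;5Q_y).
\end{equation}
By \eqref{proj} and \eqref{locKorn}, adjacent good sites $y,y'$ satisfy
\[
\|\rho_yu-\rho_{y'}u\|_{L^2(5Q_{y'})}\le C\En(u;5Q_y)^{1/2}.
\]
On $Q_z$ we have $Pu-\rho_{\hat z}u=\sum_y\chi_y(\rho_{\hat y}u-\rho_{\hat z}u)$, where $y$ is adjacent to $z$. The sites $\hat y$ and $\hat z$ are equal, or adjacent, or lie on the same $\partial H$. In the last case they are joined by a chain of at most $C\ell^d$ sites of $\partial H$. Summing along the chain, we get
\[
\|Pu-\rho_{\hat z}u\|_{C^1(Q_z)}\le C\ell^\kappa\En(u;B_x)^{1/2}.
\]
Together with \eqref{locKorn}, this proves \eqref{P2}.
\end{proof}

\begin{lemma}[weighted extension property]\label{lem:korn}
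There is a function $\Lambda\ge1$, bounded by a weight, such that for all compactly supported $w\in H^1$,
\[
\int\Lambda^{-1}|\nabla Pw|^2\le C\En(w;\R^d).
\]
\end{lemma}

\begin{proof}
Let $\kappa_1=2\kappa+d$, with $\kappa$ from \eqref{P2}. Put $\Lambda=(M\ell^{2\kappa_1})^{1/2}\ge\ell^{\kappa_1}$, where $M$ is the Hardy--Littlewood maximal operator. By Lemma \ref{lem:rstar} and \eqref{small}, $\Lambda\le Cr_*(z)$ on $Q_z$. By the Coifman--Rochberg theorem, $\Lambda$ belongs to $A_1$ with a constant depending only on $d$, so $\Lambda^{-1}\in A_2$.

The field $v=Pw$ has compact support, and
\begin{equation}\label{lap}
\Delta v=2\nabla\cdot e(v)-\nabla\tr e(v).
\end{equation}
Thus $\nabla v$ is obtained from $e(v)$ by second-order Riesz transforms. These are bounded in $L^2(\Lambda^{-1})$; see \cite[Chapter 7]{Du} for both facts. Now apply \eqref{P2} and \eqref{fub}.
\end{proof}

For $f\in H^1_{\rm loc}$ we define the \emph{flattening} $f^\flat$. It is continuous and multilinear on each $Q_z$, so it is determined by its values at the vertices. At a vertex of a cube $Q_z$ with $z$ in a defect, it equals $\fint_{Q_{\hat z}}f$. This is consistent, because distinct defects share no vertex. At any other vertex, it equals the mean of $f$ over the unit cube centred there.

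\begin{lemma}[flattening]\label{lem:flat}
We have $\nabla f^\flat=0$ in $Q_z$ if $z\notin\G$. For every $x\in Q_z$, the value $f^\flat(x)$ is a convex combination of means of $f$ over unit cubes in $B_x$. Moreover,
\begin{gather*}
\|f^\flat\|_{W^{1,\infty}(Q_z)}\le C\|f\|_{L^2(B_x)},\\
\|\nabla f^\flat\|_{L^\infty(Q_z)}+\|f-f^\flat\|_{L^2(Q_z)}\le C\ell(x)^\kappa\|\nabla f\|_{L^2(B_x)} .
\end{gather*}
\end{lemma}

\begin{proof}
The last estimate is Poincar\'e's inequality in $B_x$. The other statements follow from the definition.
\end{proof}

\section{Hole Filling and Weighted Estimates}\label{sec:hole}

Fix $t<2<s$ by $\frac1t=\frac12+\frac1{4d}$ and $\frac1s=\frac12-\frac1{4d}$. On a ball, or an annulus of fixed shape, of radius $R$, the Korn and Sobolev inequalities give
\begin{equation}\label{KS}
\inf_{\rho}\|v-\rho\|_{L^s}\le CR^{1/2}\|e(v)\|_{L^t}.
\end{equation}
Let $R\ge r_*$, $U=B_{2R}\setminus B_R$ and $U'=B_{1.8R}\setminus B_{1.2R}$. By \eqref{P2}, H\"older's inequality, \eqref{fub} and Lemma \ref{lem:rstar},
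\begin{equation}\label{Lt}
\begin{aligned}
\Big(\fint_{U'}|e(Pu)|^t\Big)^{2/t}&\le CR^{-d}\En(u;U),\\
\Big(\fint_{B_{1.9R}}|e(Pu)|^t\Big)^{2/t}&\le CR^{-d}\En(u;B_{2R}).
\end{aligned}
\end{equation}

\begin{lemma}[cut-off functions]\label{lem:cut}
For $R\ge r_*$ there is a Lipschitz function $0\le\psi\le1$, supported in $B_{2R}$ and equal to $1$ on $B_R$, with the following property. For every $u\in H^1(B_{2R})$ and every rigid $\rho$,
\begin{equation}\label{cut1}
\int m|\nabla\psi|^2|u-\rho|^2\le CR^{d-2}\Big(\fint_{U'}|Pu-\rho|^s\Big)^{2/s}+\frac CR\En(u;U).
\end{equation}
In particular, for a suitable $\rho$,
\begin{equation}\label{cut2}
\int m|\nabla\psi|^2|u-\rho|^2\le C\En(u;U).
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi$ be the flattening of a standard cut-off function between $B_{1.4R}$ and $B_{1.6R}$. By Lemma \ref{lem:flat} and \eqref{small}, $|\nabla\psi|\le C\ell^\kappa/R$, and $\nabla\psi$ is supported in cubes $Q_z\subset U'$ with $z\in\G$. In these cubes write $u-\rho=(Pu-\rho)+(u-Pu)$. The first part is estimated by H\"older's inequality and Lemma \ref{lem:rstar}. The second is estimated by \eqref{P2}, \eqref{fub} and \eqref{small}. This proves \eqref{cut1}. Then \eqref{cut2} follows from \eqref{KS} and \eqref{Lt}.
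\end{proof}

\begin{lemma}[hole filling and Caccioppoli's inequality]\label{lem:hole}
There is a deterministic $\gamma\in(0,\frac12]$ such that every solution in $B_R$ satisfies
\begin{equation}\label{hole}
\En(u;B_r)\le C(r/R)^{2\gamma}\En(u;B_R)\qquad(r_*\le r\le R).
\end{equation}
If $u$ is a solution in $B_{2R}$, $R\ge r_*$ and $0<\delta\le\frac1{100}$, then
\begin{equation}\label{cacc}
\frac{\En(u;B_R)}{R^d}\le C\Big(\delta+\frac1R\Big)\frac{\En(u;B_{2R})}{(2R)^d}+C\fint_{B_{1.8R}}|\zeta_{\delta R}*e(Pu)|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Testing with $\psi^2(u-\rho)$ gives $\En(u;B_R)\le C\int m|\nabla\psi|^2|u-\rho|^2$. By \eqref{cut2}, we get $\En(u;B_R)\le\frac C{C+1}\En(u;B_{2R})$. Iteration yields \eqref{hole}.

For \eqref{cacc}, put $v=Pu$. Convolution with $\zeta_{\delta R}$ preserves rigid motions. Apply \eqref{KS} on balls of radius $2\delta R$ with bounded overlap, and sum using $s>t$. This gives
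\[
\|v-\zeta_{\delta R}*v\|_{L^s(B_{1.8R})}\le C(\delta R)^{1/2}\|e(v)\|_{L^t(B_{1.9R})}.
\]
Apply \eqref{KS} also to $\zeta_{\delta R}*v$ in $B_{1.8R}$. Insert both bounds in \eqref{cut1} and use \eqref{Lt}.
\end{proof}

Let $\Pi$ be the orthogonal projection of $L^2(\R^d;\Sy)$ onto $\{a^{1/2}e(v):\nabla v\in L^2(\R^d)\}$. This subspace is closed because $\eta>0$.

\begin{lemma}[weighted estimates]\label{lem:weight}
For $0\le\alpha\le\gamma$ we have $\int\la x\ra^\alpha|\Pi f|^2\le Cr_*\int\la x\ra^\alpha|f|^2$.
\end{lemma}

\begin{proof}
Let $D_0=B_{r_*}$ and $D_j=B_{2^jr_*}\setminus B_{2^{j-1}r_*}$ for $j\ge1$. If $f=0$ in $B_R$, then $\Pi f=a^{1/2}e(v)$ with $v$ a solution in $B_R$. So \eqref{hole} gives $\|1_{D_i}\Pi1_{D_j}\|\le C2^{-\gamma|i-j|}$ for $i\le j$. The same bound holds for $i>j$, since $\Pi$ is self-adjoint. By Schur's test, $\Pi$ is bounded in $L^2((r_*+|x|)^\alpha dx)$. Finally, $\la x\ra\le r_*+|x|\le r_*\la x\ra$.
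\end{proof}

\section{Estimates of Correctors}\label{sec:cor}

For fixed $\eta>0$, adding the null Lagrangian $\frac{\mu\eta}2\big((\tr\nabla u)^2-\tr(\nabla u)^2\big)$ turns the equation into a symmetric, uniformly strongly elliptic system with the same solutions. We use three known facts about such systems with a finite range of dependence. They serve only qualitatively, so their dependence on $\eta$ does not matter.
\begin{enumerate}
\item[(K1)] For $\xi\in\Sy$ there is a solution $u_\xi$ in $\R^d$, unique up to a constant, whose gradient is stationary and square integrable with $\E\int_{Q_0}\nabla u_\xi=\xi$. Put $q_\xi=ae(u_\xi)$ and $\bar a\xi=\E\int_{Q_0}q_\xi$. Then $\bar a\xi:\xi=\E\int_{Q_0}q_\xi:e(u_\xi)$, and this is the infimum \eqref{Ahat} with $a$ in place of $1_\omega A$. See \cite{JKO}.
\item[(K2)] The variable $\sup_{r\ge1}\fint_{B_r}|\nabla u_\xi|^2$ has finite moments of all orders. This follows from the large-scale Lipschitz estimate of \cite{AS,AM}; see also \cite{AKM,GNO}. These works use scalar notation, with proofs that apply to such systems.
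\item[(K3)] If one label is replaced by an independent copy, then $\nabla u_\xi$ changes by an element of $L^2(\R^d)$. This is the energy estimate for the difference of the two massive approximations, passed to the limit.
\end{enumerate}

\begin{lemma}[effective tensor]\label{lem:abar}
We have $\E\int_{Q_0}e(Pu_\xi)=\xi$ and $\E\int_{Q_0}|e(Pu_\xi)|\le C|\xi|$. Moreover $c\le\bar a\le1$, with $c>0$ independent of $\eta$.
\end{lemma}

\begin{proof}
The field $Pu_\xi-u_\xi$ is stationary. By \eqref{P1}, Poincar\'e's inequality and (K2), its $H^1(Q_0)$ norm is integrable. So its gradient has mean zero, which is the first claim. Taking $\varphi=0$ in the infimum gives $\bar a\le1$. By \eqref{P2}, the Cauchy--Schwarz inequality, and \eqref{fub} combined with stationarity,
\[
|\xi|^2\le\Big(\E\int_{Q_0}|e(Pu_\xi)|\Big)^2\le C\,\E\int_{Q_0}\ell^{-d}\En(u_\xi;B_x)\,dx\le C\,\E\,\En(u_\xi;Q_0)\le C\bar a\xi:\xi .\qedhere
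\]
\end{proof}

For the rest of this section $|\xi|=1$ and $u=u_\xi$. Let $\Y(v)$ stand for either $ae(v)$ or $e(Pv)$. For a deterministic, bounded, compactly supported $h$, put
\[
T(v)=\int h:\Y(v),\qquad\M=\sup_{r\ge r_*}r^{-d}\En(u;B_r).
\]

\begin{lemma}[fluctuations]\label{lem:fluct}
If $0<\alpha\le\gamma$ and $d/\alpha<p<\tilde p$, then
\[
\|T(u)-\E T(u)\|_{2p}^2\le C\|\M\|_{\tilde p}\int\la y\ra^\alpha|h|^2 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the adjoint solution.} By \eqref{P2} and \eqref{fub},
\[
|T(w)|^2\le C\int\la y\ra^\alpha\ell^\kappa|h|^2\int\la y\ra^{-\alpha}m|e(w)|^2 .
\]
By the Riesz representation theorem, $T(w)=\int f:a^{1/2}e(w)$ for all $w$ with $\nabla w\in L^2$, where $\int\la y\ra^\alpha|f|^2\le C\int\la y\ra^\alpha\ell^\kappa|h|^2$. Write $\Pi f=a^{1/2}e(v)$. Using Lemma \ref{lem:weight}, we obtain
\begin{equation}\label{adj}
T(w)=\int ae(v):e(w),\qquad\int\la y\ra^\alpha m|e(v)|^2\le Cr_*\int\la y\ra^\alpha\ell^\kappa|h|^2 .
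\end{equation}

\emph{Step 2: one resampling.} Replace $X_z$ by an independent copy, and mark the new objects with a prime. Put $R=R_z=r_*(z)+r_*'(z)$. In this step all balls are centred at $z$.

The medium changes only in $3Q_z$, and only the sites within $\ell^\infty$-distance $3$ of $z$ can change status. In either medium, \eqref{small} shows that every bad cluster containing or adjacent to such a site has its filling inside $B_{R/100}$. All other clusters are common to both media. Hence $P=P'$ outside $B_{R/2}$.

For $w\in H^1_{\rm loc}$ define
\[
\check w=w-\psi(w-\rho),
\]
with $\psi$ and $\rho$ as in \eqref{cut2}. Then $\check w$ is rigid on $B_R$ and equals $w$ outside $B_{2R}$. Since $m=m'$ on $U$, \eqref{cut2} gives
\begin{equation}\label{surg}
\En(\check w;B_{2R})+\En(w-\check w;\R^d)\le C\En(w;B_{2R}),
\end{equation}
and the same with $\En'$ throughout. Moreover
\[
ae(\check w)=a'e(\check w),\qquad\Y(\check w)=\Y'(\check w),
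\]
because in each identity both sides vanish in $B_{R/2}$ and the operators agree elsewhere. Therefore
\begin{equation}\label{split}
T'(u')-T(u)=T'(u'-\check u')+T(\check u'-u).
\end{equation}
Put $J=\En'(u';B_{2R})^{1/2}$. By \eqref{P2}, \eqref{small} and \eqref{surg}, the first term on the right is bounded by $CR^\kappa J\|h\|_{L^2(B_{3R})}$.

For the second term, note that $\nabla(\check u'-u)\in L^2$ by (K3). Let $\varphi\in C_c^\infty$. Test the equation for $u$ with $\varphi$, and the equation for $u'$ with $\check\varphi$. This gives
\[
\int ae(\check u'-u):e(\varphi)=\int a'e(\check u'-u'):e(\check\varphi)+\int ae(\check u'):e(\varphi-\check\varphi).
\]
Both integrands on the right are supported in $U$, where $a=a'$. By \eqref{surg}, the right side is at most $CJ\,\En(\varphi;B_{2R})^{1/2}$ in absolute value. By density this bound also holds for the left side with $\varphi=v$. In view of \eqref{adj} and \eqref{split},
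\begin{equation}\label{sens}
|T'(u')-T(u)|^2\le CR_z^\kappa\M_z'\int_{B(z,3R_z)}\big(|h|^2+m|e(v)|^2\big).
\end{equation}
Here $\M'_z$ is the variable $\M$ of the new medium, centred at $z$. It has the same law as $\M$.

\emph{Step 3: summation.} For $y\in B(z,3R_z)$ we have
\[
1\le CR_z^{d+2}\la y-z\ra^{-d-1}\la y\ra^\alpha\la z\ra^{-\alpha}.
\]
Denote the left side of \eqref{sens} by $\Delta_z^2$. Summing over $z$ and using \eqref{adj}, we get
\[
\sum_z\Delta_z^2\le C\mathcal Nr_*\int\la y\ra^\alpha\ell^\kappa|h|^2,\qquad\mathcal N=\sup_z\la z\ra^{-\alpha}R_z^\kappa\M_z' .
\]
Take $p<p_1<\tilde p$. Since $\alpha p_1>d$, bounding the supremum by an $\ell^{p_1}$ sum gives $\|\mathcal N\|_{p_1}\le C\|\M\|_{\tilde p}$.

For a function $Y$ of independent labels, the Efron--Stein moment inequality \cite[Theorem 2]{BBLM} states that $\|Y-\E Y\|^2_{2p}\le C_p\|\sum_z\Delta_z^2\|_p$, where $\Delta_z$ is the change of $Y$ when $X_z$ is resampled. It extends to countably many labels by martingale convergence. We conclude by H\"older's and Minkowski's inequalities and Lemma \ref{lem:rstar}.
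\end{proof}

\begin{theorem}[moment bounds]\label{thm:mom}
There are a constant $C_0$ and a random radius $r_\dagger$ such that $\En(u;B_r)\le C_0r^d$ for all dyadic $r\ge r_\dagger$. For all $p<\infty$ and $\alpha>0$, uniformly in $\eta$,
\begin{gather}
\|r_\dagger\|_p+\|\M\|_p\le C,\notag\\
\|T(u)-\E T(u)\|_p\le C\Big(\int\la y\ra^\alpha|h|^2\Big)^{1/2}.\label{clt}
\end{gather}
\end{theorem}

\begin{proof}
Let $r_\dagger$ be the least dyadic number $\ge r_*$ with the stated property. By the ergodic theorem it is finite if $C_0>|B_1|/\mu$. By \eqref{hole},
\begin{equation}\label{Mr}
\M\le Cr_\dagger^{d-2\gamma}.
\end{equation}
Suppose that $r_\dagger=2R$ and $R\ge r_*$. Then $R^{-d}\En(u;B_R)>C_0\ge(2R)^{-d}\En(u;B_{2R})$. Fix $\delta$ so small that, for all large $R$, the first term on the right of \eqref{cacc} is at most $C_0/2$. Then
\[
\fint_{B_{1.8R}}|\zeta_{\delta R}*e(Pu)|^2\ge cC_0,
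\]
with $c$ independent of $C_0$. By Lemma \ref{lem:abar}, $|\E\,\zeta_{\delta R}*e(Pu)|\le C$ when $\delta R\ge1$. If $C_0$ is fixed large enough, it follows that
\[
\fint_{B_{1.8R}}\big|\zeta_{\delta R}*\big(e(Pu)-\E e(Pu)\big)\big|^2\ge1 .
\]
Apply Lemma \ref{lem:fluct} with $\alpha=\gamma/2$, a large $p$, and $\tilde p=p\frac{d-\gamma}{d-2\gamma}$. By Chebyshev's and Jensen's inequalities, for large dyadic $R$,
\[
\PP[r_\dagger=2R,\ r_*\le R]\le CR^{-(d-\gamma/2)p}\|\M\|_{\tilde p}^p .
\]
Multiply by $R^{(d-\gamma)p}$ and sum over $R$. With \eqref{Mr} and Lemma \ref{lem:rstar} this yields
\[
\|\M\|_{\tilde p}^{\tilde p}\le C\,\E r_\dagger^{(d-\gamma)p}\le C+C\|\M\|_{\tilde p}^p .
\]
The norm $\|\M\|_{\tilde p}$ is finite by (K2), and $p<\tilde p$. So $\M$ and $r_\dagger$ have moments bounded independently of $\eta$. Now \eqref{clt} follows from Lemma \ref{lem:fluct}.
\end{proof}

\begin{lemma}[correctors and flux correctors]\label{lem:cor}
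For every $L\ge1$ there are stationary fields $\phi,\sigma,b,\tilde b$, with $\sigma^{\beta jk}=-\sigma^{\beta kj}$, such that
\begin{equation}\label{corr}
\xi+e(\phi)=e(u_\xi)-b,\qquad q_\xi^{\beta j}=(\bar a\xi)^{\beta j}+\partial_k\sigma^{\beta jk}+\tilde b^{\beta j}.
\end{equation}
For some weight $\W$ they satisfy $\En(u_\xi;Q_z)\le\W(z)$ and
\[
1_{z\in\G}\|m^{1/2}\phi\|_{L^2(Q_z)}+\|\sigma\|_{L^2(Q_z)}+L\big\||b|+|\tilde b|\big\|_{L^2(Q_z)}\le L^\tau\W(z).
\]
\end{lemma}

\begin{proof}
The energy bound follows from $\En(u;Q_0)\le r_*^d\M$. Let $G$ be the radial function with $\Delta G=\delta_0-\zeta_L$ that vanishes outside $B_L$. Put $k=\nabla G$. It is odd, and $|\nabla^jk|\le C|x|^{1-d-j}$. With $Y=e(Pu)-\xi$ and $\tilde Y=q_\xi-\bar a\xi$, define
\[
\phi=u-\zeta_L*Pu,\qquad b=\zeta_L*Y,\qquad\tilde b=\zeta_L*\tilde Y,\qquad\sigma^{\beta jl}=k_l*\tilde Y^{\beta j}-k_j*\tilde Y^{\beta l}.
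\]
Since $\tilde Y$ is divergence free, \eqref{corr} holds. By \eqref{lap},
\[
\phi=(u-Pu)+2k_j*Y^{\cdot j}-k*\tr Y .
\]
The term $u-Pu$ is controlled by \eqref{P2}. It remains to bound the convolutions of $Y$ and $\tilde Y$ with $k$ and $\zeta_L$ on $Q_0$. We treat $Y$; the field $\tilde Y$ is handled in the same way.

The norm $\|Y\|_{L^2(Q_0)}$ has bounded moments. The function $\E Y$ is periodic with mean zero, so it is the Laplacian of a periodic function bounded in $L^2(Q_0)$. Hence \eqref{clt} gives, for smooth $h$ and $x\in Q_0$,
\[
\|h*Y(x)\|_p\le C\Big(\int\la y\ra^\alpha|h|^2\Big)^{1/2}+C\sum_z\|\Delta h\|_{L^2(Q_z)} .
\]
Take $\alpha=\frac12$ if $d\ge3$ and $\alpha=2\tau$ if $d=2$. For $h=\zeta_L$ the right side is at most $CL^{\tau-1}$.

Next split $k$ smoothly into a part supported in $B_2$ and a part $h$ vanishing in $B_1$. The first part is integrable and is handled by Young's inequality. For the second, the right side above is at most $CL^\tau$, because $|h|\le C\la y\ra^{1-d}1_{B_L}$ and $|\Delta h|\le C\la y\ra^{-d-1}$. Minkowski's inequality converts these pointwise bounds into bounds in $L^2(Q_0)$.
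\end{proof}

\section{Convergence Rates}\label{sec:rate}

Fix an orthonormal basis $(\xi_i)$ of $\Sy$. Denote the corresponding fields by $\phi_i,\sigma_i,b_i,\tilde b_i,q_i$, and put $\Psi_\eta\xi=e(u_\xi)$. We write
\[
[f](z)=\|f\|_{L^2(B(z,\W(z)))},
\]
where the weight $\W$ may change from line to line. This is legitimate for the following reason. If $\W$ is a weight and $\beta>0$, then $\sup_y\la y-z\ra^{-\beta}\W(y)$ is again a weight, as one sees by bounding the supremum by an $\ell^p$ sum. Consequently the supremum of a weight over $B(z,\W(z))$ is bounded by a weight. So is the number of such balls that contain a given point. The Cauchy--Schwarz inequality then gives, for a further weight $\W'$,
\begin{equation}\label{CS}
\sum_z\W[f][h]\le\|f\|_{L^2}\|\W'h\|_{L^2}.
\end{equation}
For a displacement $w$ we put $\mathsf s_w=m^{1/2}|e(w)|+|\nabla Pw|$.

\begin{lemma}[weak formulation]\label{lem:weak}
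Let $f\in H^1(\R^d;\Sy)$ have compact support. Put $\theta=f^\flat=\theta_i\xi_i$ and $\mathsf r=|\nabla f|+|f|/L$. Then
\begin{equation}\label{E}
\big\|m^{1/2}\big(f+e(\theta_i\phi_i)-\Psi_\eta\theta\big)\big\|_{L^2(Q_z)}\le L^\tau\W[\mathsf r](z),
\end{equation}
and for all $w\in H^1_{\rm loc}$,
\begin{equation}\label{weak}
\Big|\int a\big(f+e(\theta_i\phi_i)\big):e(w)-\int\bar af:e(Pw)\Big|\le L^\tau\sum_z\W[\mathsf r][\mathsf s_w].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{corr},
\[
f+e(\theta_i\phi_i)-\Psi_\eta\theta=(f-\theta)-\theta_ib_i+\phi_i\odot\nabla\theta_i .
\]
Since $\nabla\theta$ vanishes outside the cubes of $\G$, \eqref{E} follows from Lemmas \ref{lem:flat} and \ref{lem:cor}. In \eqref{weak} we may therefore replace the first integral by $\int\theta_iq_i:e(w)$.

As $q_i$ is divergence free,
\[
\int\theta_iq_i:e(w-Pw)=-\int q_i:\big((w-Pw)\odot\nabla\theta_i\big).
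\]
The right side again involves only the cubes of $\G$, and $|q_i|\le m|e(u_{\xi_i})|$. By \eqref{P2} it is bounded by the right side of \eqref{weak}.

Finally, \eqref{corr} and the antisymmetry of $\sigma_i$ give
\[
\int\theta_iq_i:e(Pw)=\int\bar a\theta:e(Pw)+\int\theta_i\tilde b_i:\nabla Pw-\int\sigma_i^{\beta jk}\,\partial_k\theta_i\,\partial_j(Pw)^\beta .
\]
Lemmas \ref{lem:flat} and \ref{lem:cor} bound the last two terms, and also the error made in replacing $\theta$ by $f$ in the first.
\end{proof}

Now let $L=1/\ep$, $D=L\Omega$ and $\nu(x)=\la\dist(x,\partial D)\ra^{-2}$. Functions $\bar v\in H^2(D)$ are extended to $\R^d$, with support in $B_{CL}$, by a rescaled extension operator for $\Omega$. We use the notation
\[
\|f\|=\Big(L^{-d}\int|f|^2\Big)^{1/2},\qquad\|\bar v\|_*=\|\nabla\bar v\|+L\|\nabla^2\bar v\|,\qquad\mathsf r_{\bar v}=|\nabla^2\bar v|+(L^{-1}+\nu)|\nabla\bar v| .
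\]
Let $\chi=\min\{1,(\dist(\cdot,\R^d\setminus D)/\ell-3)_+\}$. Then $|\nabla\chi|\le C$. On $D$ we have $1-\chi+|\nabla\chi|\le C\ell^2\nu$. The \emph{two-scale expansion} of $\bar v$ is
\[
V=\bar v+\theta_i\phi_i,\qquad\theta=\big(\chi e(\bar v)\big)^\flat .
\]
By Lemma \ref{lem:flat}, $\theta$ has compact support in $D$.

\begin{lemma}[residual in a bounded domain]\label{lem:res}
Let $\bar v\in H^2(D)$ and $\Phi=-\nabla\cdot\bar ae(\bar v)$. For $w\in H^1_0(D)$,
\begin{equation}\label{res}
\Big|\int_Dae(V):e(w)-\int_D\Phi\cdot Pw\Big|\le L^\tau\sum_z\W[\mathsf r_{\bar v}][\mathsf s_w].
\end{equation}
If also $\bar v\in H^1_0(D)$, then $V\in H^1_0(D)$ and
\begin{equation}\label{sV}
\|\mathsf s_V\|_{L^2(Q_z)}\le L^\tau\W[\nabla\bar v](z).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:weak} with $f=\chi e(\bar v)$. In $D$ we have $e(V)=f+e(\theta_i\phi_i)+(1-\chi)e(\bar v)$, and the last term is bounded by $C\ell^2\mathsf r_{\bar v}$. Testing the equation for $\bar v$ with $\chi Pw$ gives
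\[
\int\bar af:e(Pw)-\int_D\Phi\cdot Pw=-\int_D(1-\chi)\Phi\cdot Pw-\int_D\bar ae(\bar v):(Pw\odot\nabla\chi).
\]
These integrals involve only cubes $Q_z$ within distance $C\ell(z)$ of $\partial D$. It suffices to show that $\|Pw\|_{L^2(Q_z)}\le\W[\nabla Pw](z)$ for such cubes.

For each $x_0\in\partial D$ and $r>0$, there is a point $y$ with $|y-x_0|\le r$ and $\dist(y,D)\ge c_\Omega r$. Also $\ell(y)\le\W(z)\la y-z\ra^{1/2}$. Taking $r=C\W(z)^2$, we see from \eqref{P1} that $Pw$ vanishes on $B(y,1)$. Poincar\'e's inequality gives the claim, and \eqref{res} follows.

For \eqref{sV}, use $\|\theta\|_{W^{1,\infty}(Q_z)}\le C[\nabla\bar v](z)$ and Lemma \ref{lem:cor}. These bound $m^{1/2}e(V)$ directly, and they bound $\nabla P(\theta_i\phi_i)$ through \eqref{P1}. The term $\nabla P(1_D\bar v)$ is bounded by \eqref{P1} and Poincar\'e's inequality, since $P$ reproduces constants.
\end{proof}

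\begin{lemma}[layer type estimates]\label{lem:layer}
For each weight $\W$ there is $\X$ such that, for all $\bar v\in H^2(D)$,
\[
\|\W\nabla\bar v\|+L^{1/2}\|\W\nu^{1/2}\nabla\bar v\|+L^{1/2}\|\W\mathsf r_{\bar v}\|\le\X\|\bar v\|_* .
\]
\end{lemma}

\begin{proof}
Let $q=2d/(d-1)$. We use the Sobolev embedding, and the trace embedding on surfaces parallel to $\partial D$. They give
\[
L^{-d}\int|\nabla\bar v|^q+L^{1-d}\int\nu|\nabla\bar v|^q\le C\|\bar v\|_*^q .
\]
Since $\int_{B_{CL}}\nu\le CL^{d-1}$, the variables $L^{-d}\int_{B_{CL}}\W^{2d}$ and $L^{1-d}\int_{B_{CL}}\nu\W^{2d}$ have bounded moments. H\"older's inequality now bounds the first two terms. For the third, use in addition $\nu\le\nu^{1/2}$ and $\sup_{B_{CL}}\W\le\X L^{1/2}$.
\end{proof}

\noindent\textbf{The proof of Theorem \ref{thm:rate}.}
\emph{Step 1: the energy error.} First let $\eta>0$, and replace $1_\omega A$ and $\widehat A$ by $a$ and $\bar a$ in \eqref{pde} and \eqref{pde0}. Put $u=Lu_\ep(\cdot/L)$, $\bar u=Lu_0(\cdot/L)$ and $\Phi_0=L^{-1}F(\cdot/L)$. By Lemma \ref{lem:abar} and the $H^2$ estimate for constant coefficients, we may normalize the data so that $\|\bar u\|_*\le C$.

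Let $U$ be the two-scale expansion of $\bar u$, and put $w=u-U\in H^1_0(D)$. Since $\int ae(u):e(\varphi)=\int_D\Phi_0\cdot P\varphi$, the estimate \eqref{res} gives
\begin{equation}\label{weq}
\Big|\int ae(w):e(\varphi)\Big|\le L^\tau\sum_z\W[\mathsf r_{\bar u}][\mathsf s_\varphi]\qquad\text{for all }\varphi\in H^1_0(D).
\end{equation}
By Lemma \ref{lem:korn}, $\|\Lambda^{-1/2}\mathsf s_w\|\le C\|m^{1/2}e(w)\|$. Absorb $\Lambda$ into the weight and use \eqref{CS} and Lemma \ref{lem:layer}. For every $\bar v\in H^2(D)$ we obtain
\begin{equation}\label{pair}
L^{-d}\sum_z\W[\mathsf r_{\bar v}][\mathsf s_w]\le\X L^{-1/2}\|\bar v\|_*\|m^{1/2}e(w)\| .
\end{equation}
Taking $\varphi=w$ in \eqref{weq}, we conclude that
\begin{equation}\label{energy}
\|m^{1/2}e(w)\|\le\X L^{\tau-1/2}.
\end{equation}
On each cube meeting $D$, the function $\theta$ differs from the mean of $1_De(\bar u)$ over the cube by at most $\W[\mathsf r_{\bar u}]$. So \eqref{energy}, \eqref{E} and Lemma \ref{lem:layer} give \eqref{rate2}, with $\Psi_\eta$ in place of $\Psi$.

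\emph{Step 2: duality.} Given $\Phi\in L^2(D)$, let $\bar v\in H^2\cap H^1_0(D)$ solve $-\nabla\cdot\bar ae(\bar v)=\Phi$. Then $\|\bar v\|_*\le CL\|\Phi\|$. Let $V$ be its two-scale expansion. By \eqref{res}, \eqref{pair} and \eqref{energy},
\[
L^{-d}\Big|\int_D\Phi\cdot Pw-\int ae(V):e(w)\Big|\le\X L^{2\tau-1}\|\bar v\|_* .
\]
Next use \eqref{weq} with $\varphi=V$, together with \eqref{sV}. On each ball $B(z,\W(z))$ the function $\nu$ varies by a factor of at most $C\W(z)^2$. So \eqref{CS} and Lemma \ref{lem:layer} give
\begin{align*}
L^{-d}\Big|\int ae(w):e(V)\Big|
&\le L^{2\tau}\Big\{L^{-1}\|\bar u\|_*\|\W\nabla\bar v\|+\|\nu^{1/2}\nabla\bar u\|\,\|\W\nu^{1/2}\nabla\bar v\|\Big\}\\
&\le\X L^{2\tau-1}\|\bar v\|_* .
\end{align*}
The variable $\X$ does not depend on $\Phi$. Hence $\|1_DPw\|\le\X L^{2\tau}$.

On $D\cap\omega_\star$ write
\[
u-\bar u=Pw+(w-Pw)+\theta_i\phi_i .
\]
By \eqref{P2} and \eqref{energy}, the second term has norm at most $C\sup_D\ell^\kappa\,\|m^{1/2}e(w)\|\le\X L^\tau$. By Lemmas \ref{lem:cor} and \ref{lem:layer}, so has the third. Rescaling gives \eqref{rate1} with $2\tau$ in place of $\tau$, which is the same statement.

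\emph{Step 3: the limit $\eta\to0$.} The energies with parameter $\eta$ decrease pointwise to the energies with $\eta=0$. This applies both to the cell problem \eqref{Ahat} and to the variational form of \eqref{pde}. So the minimizers with parameter $\eta$ form minimizing sequences for the limit problems. These are coercive quadratic problems in Hilbert spaces, so the minimizers converge strongly. Thus:
\begin{itemize}
\item $\bar a\to\widehat A$, whence $\widehat A\ge c$, and the effective solutions converge in $H^1(\Omega)$;
\item $\Psi_\eta\to\Psi$ in $L^2_{\rm loc}(\overline\omega)$ almost surely, along a subsequence;
\item the strains of the solutions converge in $L^2(\Omega_\ep)$.
\end{itemize}
By Lemmas \ref{lem:P} and \ref{lem:korn} with $\eta=0$, the displacements converge in $L^2(\Omega\cap\ep\omega_\star)$. Let $\X_\ep$ be the lower limit of the random constants along the subsequence. Fatou's lemma bounds its moments. \qed

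\section{Lipschitz Estimates at Large Scales}\label{sec:lip}

\noindent\textbf{The proof of Theorem \ref{thm:lip}.}
First let $\eta>0$. It suffices to consider dyadic radii. Let $\vartheta<\frac1{100}$ be a dyadic number to be fixed below, and put $\delta=\vartheta^{d+2}$. Call $r$ \emph{regular} if $\vartheta r\ge r_*$ and the following hold for all $\xi\in\Sy$.
\begin{enumerate}
\item[(i)] $\En(u_\xi;B_r)\le C|\xi|^2r^d$ and $|\zeta_{r/2}*e(Pu_\xi)(0)-\xi|\le|\xi|/2$.
\item[(ii)] $\fint_{B_{2\vartheta r}}|\zeta_{\delta\vartheta r}*e(Pu_\xi)-\xi|^2\le\vartheta^2|\xi|^2$.
\item[(iii)] The weight of Lemma \ref{lem:weak}, for $L=r$ and $\tau\le\frac14$, satisfies $\W(z)+\ell(z)\le(r+|z|)^\beta$ for all $z$. Here $\beta=\beta(d)>0$ is small.
\end{enumerate}
By Theorem \ref{thm:mom} and the bound on $b$ in the proof of Lemma \ref{lem:cor}, $r$ fails to be regular with probability at most $C_{p,\vartheta}r^{-p}$, for every $p$. So all $r\ge r_\sharp$ are regular, for a radius $r_\sharp$ with moments bounded uniformly in $\eta$. We may assume that $r_\sharp$ exceeds any given constant. By (i) and \eqref{Lt},
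\begin{equation}\label{nondeg}
c|\xi|^2\le r^{-d}\En(u_\xi;B_r)\le C|\xi|^2\qquad(r\ge r_\sharp).
\end{equation}

\emph{Step 1: approximation.} Let $r\ge r_\sharp$, and let $u$ be a solution in $B_r$ with $\En(u;B_r)=r^d$. By \eqref{Lt}, $\fint_{B_{r/2}}|e(Pu)|^t\le C$. After subtracting a rigid motion, (iii), \eqref{P2} and Korn's inequality give $\fint_{B_{3r/4}}\mathsf s_u^2\le Cr^{\kappa\beta}$.

Apply \eqref{weak} with $w=u$ and $f=e(\varphi)$, where $\varphi\in C_c^\infty(B_{r/2})$. The first integral vanishes, because $\varphi+\theta_i\phi_i$ is a test function in $B_r$. If $\beta$ is small, we obtain
\[
\Big|\fint_{B_r}\bar ae(\varphi):e(Pu)\Big|\le Cr^{-1/2}\big(\|\nabla\varphi\|_{L^\infty}+r\|\nabla^2\varphi\|_{L^\infty}\big).
\]
We claim that, if $r$ exceeds a constant depending on $\vartheta$, there is $\xi\in\Sy$ with
\begin{equation}\label{appr}
|\xi|\le C,\qquad|\zeta_{\delta\vartheta r}*e(Pu)-\xi|\le C\vartheta\quad\text{in }B_{2\vartheta r},
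\end{equation}
where $C$ does not depend on $\vartheta$.

Suppose this fails along a sequence $r\to\infty$. Rescale to the unit ball and subtract rigid motions. Along a subsequence, the fields $Pu$ converge weakly in $W^{1,t}(B_{1/2})$ and the tensors $\bar a$ converge. The limit $v$ solves a constant coefficient elasticity system with tensor between $c$ and $1$. Hence $|e(v)|+|\nabla e(v)|\le C$ in $B_{1/4}$. The convolutions converge uniformly, so \eqref{appr} holds eventually with $\xi=e(v)(0)$. This is a contradiction.

\emph{Step 2: iteration.} Apply \eqref{cacc} to $u-u_\xi$ with $R=\vartheta r$. By \eqref{appr}, (i) and (ii), for $r$ large,
\[
(\vartheta r)^{-d}\En(u-u_\xi;B_{\vartheta r})\le C\Big(\delta+\frac1{\vartheta r}\Big)\vartheta^{-d}+C\vartheta^2\le C\vartheta^2 .
\]
Fix $\vartheta$ so that the right side is at most $\frac14$. For any solution $u$ in $B_R$, define
\[
\operatorname{Exc}(r)=\min_\xi\big(r^{-d}\En(u-u_\xi;B_r)\big)^{1/2}.
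\]
Applying the above to $u-u_\xi$, with $\xi$ the minimizer, shows that $\operatorname{Exc}(\vartheta r)\le\frac12\operatorname{Exc}(r)$ for $r_\sharp\le r\le R$.

Let $\xi^j$ be the minimizer at the radius $\vartheta^jR\ge r_\sharp$, and put $I=(R^{-d}\En(u;B_R))^{1/2}$. By \eqref{nondeg}, $|\xi^0|\le CI$ and $|\xi^j-\xi^{j-1}|\le C2^{-j}I$. Thus $|\xi^j|\le CI$. Using \eqref{nondeg} again, we find $r^{-d}\En(u;B_r)\le CI^2$ for $r_\sharp\le r\le R$.

\emph{Step 3: the limit $\eta\to0$.} Let $u$ be as in the theorem, and let $u_\eta\in u+H^1_0(B_R)$ be the solution with parameter $\eta$. As in Step 3 of the previous proof, $e(u_\eta)\to e(u)$ in $L^2(\omega\cap B_R)$. By minimality, $\limsup\En(u_\eta;B_R)\le C\int_{\omega\cap B_R}|e(u)|^2$. Take the lower limit of the radii $r_\sharp$ along a sequence $\eta\to0$ and use Fatou's lemma. \qed

\section{Appendix: Poisson Models}

\noindent\textbf{The proof of Theorem \ref{thm:poisson}.}
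Let $X_z$ be the Poisson configuration in the cube of side $N$ centred at $Nz$. Whether $x\in\omega^N$ depends only on the Poisson points within distance $N/4+2$ of $x$. So (H1) holds for $N\ge8$.

Write $C_k=[-kN/2,kN/2]^d$. Let $E_N$ be the event that $\omega^N$ meets $C_1$, and that any two points of $\omega^N\cap C_{3.5}$ are joined by a path in $\omega$ inside the interior of $C_5$.

\emph{Step 1: on $E_N$ the origin is good for some finite $K$, almost surely.} Almost surely the normals of the spheres through any common point are linearly independent. Indeed, the exceptional $j$-tuples of centres form a set of dimension at most $jd-1$. Hence $\partial\omega$ is locally a Lipschitz graph with $\omega$ on one side.

Cover the closure of $\omega^N\cap C_3$ by finitely many open sets $U_j\subset C_{3.5}$ such that each $\omega\cap U_j$ is a connected Lipschitz domain contained in $\omega^N$. On $E_N$ these domains are linked by finite chains of overlapping balls in $\omega^N\cap C_5$. Korn's inequality holds on each domain and each ball, and the rigid motions can be compared on the overlaps. This gives \eqref{good} with a finite constant. Also $|\omega^N\cap C_1|>0$.

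It follows that $\limsup_{K\to\infty}\PP[0\text{ is bad}]\le1-\PP[E_N]$. It remains to show that $\PP[E_N]\to1$. The last assertion of the theorem then follows from the first inequality in \eqref{peierls}, with $p_0$ replaced by $\PP[0\text{ is bad}]$.

\emph{Step 2: grains.} Let $\lambda>\lambda_c$. Consider the intersection graph of the balls centred in a cube of side $l$, and fix $c\in(0,\frac12)$. With probability tending to one as $l\to\infty$, this graph has a component that crosses the cube, and no other component of diameter larger than $cl$ (\cite{PP}, \cite[Proposition 10.13]{Pe}).

Applied to $C_1$, this shows that $\omega^N$ meets $C_1$. Next, a point of $\omega^N\cap C_{3.5}$ lies in a ball whose component, in the graph for $C_{4.5}$, has diameter at least $N/10$. Applying the result to $C_{4.5}$ shows that all these components coincide. So $E_N$ occurs with probability tending to one.

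\emph{Step 3: holes.} Let $\lambda<\lambda_c$. The diameter of a cluster of balls has an exponential tail \cite[Lemma 10.2]{Pe}. So with probability tending to one, all components of $\overline Z$ that meet $C_5$ have diameter at most $N/100$. Assume this.

Call $x\in C_{3.5}$ \emph{free} if it lies in the unbounded component of the complement of each of these clusters. Every point of $\omega^N\cap C_{3.5}$ is free. Let $x,y$ be free, and let $Z_0$ be the union of $\{\infty\}$, the complement of the interior of $C_4$, and the clusters that meet this complement. The set $Z_0$ misses the convex set $C_{3.5}$, so it does not separate $x$ from $y$. Neither does any one of the finitely many remaining clusters.

The sphere $\R^d\cup\{\infty\}$ has the Phragm\'en--Brouwer property \cite[Chapter II]{Wi}: if neither of two disjoint closed sets separates two points, then their union does not. Hence $x$ and $y$ are joined by a path in $\omega$ inside $C_4$.

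Finally, the points that are not free are covered by the maximal filled clusters. These are finitely many disjoint compact sets of diameter at most $N/100$, so they cannot cover a connected set of larger diameter. Thus there are free points $x\in C_1$ and $y\in C_{3.5}$ with $|x-y|>N/4$. They are joined in $\omega$, so $x\in\omega^N$, and $E_N$ occurs. \qed

\end{document}
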